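\documentclass[a4paper,10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{LM}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmintro}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ad}{\mathrm{Ad}}

\title{Distinction and square-integrability: a short proof of the classification
of distinguished generic representations of $GL(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a quadratic extension $K/F$ of $p$-adic fields, Matringe determined the generic
representations of $GL(n,K)$ which carry a nonzero $GL(n,F)$-invariant linear form.
We give a short proof of both implications of his theorem. For necessity, we replace
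the combinatorics of segments by Casselman's criterion, applied to a single element.
For sufficiency, we replace the meromorphic continuation of period integrals by a
polynomial bound on the coefficients of a formal power series.
\end{abstract}

\section*{Introduction}

Let $\sigma$ be the conjugation of a quadratic extension $K/F$ of $p$-adic fields.
We call a smooth representation $\pi$ of $GL(n,K)$ distinguished when
$\Hom_{GL(n,F)}(\pi,\C)\neq 0$. Our purpose is to give a simpler proof of the main
theorem of Matringe's paper \cite{M1}.

\begin{thmintro}
Let $\Delta_1,\dots,\Delta_t$ be quasi-square-integrable representations whose product
$\pi=\Delta_1\times\dots\times\Delta_t$ is an irreducible generic representation of
$GL(n,K)$. Then $\pi$ is distinguished if and only if the factors can be numbered so
that, for some integer $r$ with $0\leq r\leq t/2$, one has
$\Delta_{2i}^\sigma\simeq\Delta_{2i-1}^\vee$ for $1\leq i\leq r$, and
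$\Delta_{2r+1},\dots,\Delta_t$ are distinguished.
\end{thmintro}

(The range printed in \cite{M1} starts at $r=1$. The case $t=1$ shows that $r=0$ is
meant to be included.) By \cite{M3}, this classification implies that the
Rankin--Selberg and Galois Asai $L$-functions of a generic representation agree.

\medskip
The proofs of necessity known to us begin with Mackey theory, which leads to a
$GL(n,F)$-orbit of flags, and to an invariant form on a Jacquet module of
$\Delta_1\otimes\dots\otimes\Delta_t$. The difficulty comes from the orbits for which
this Jacquet module is proper. In \cite{M1} they are handled by an induction, with
several cases, on families of unlinked segments. The shortest treatment that we know is
Gurevich's (Lemma 3.3 of \cite{G}, adapted to linear periods in \cite{S}). He orders
the segments by their ends, and excludes all these orbits by following a minimal
counterexample through several subsegments. Both arguments use the explicit Jacquet
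modules of segments, and Flicker's theorem \cite{F1} that $\pi^\sigma\simeq\pi^\vee$
for irreducible distinguished $\pi$.

\medskip
For sufficiency, the difficulty is to show that $\Delta\times(\Delta^\sigma)^\vee$ is
distinguished. The natural candidate for an invariant form is an integral over the open
orbit, and it may diverge. Extending the case of $GL(2)$ in \cite{FH}, Matringe
\cite{M2} proves convergence for certain twists. He reaches the others through Whittaker
models, Bernstein's continuation principle and a theorem of Ok. Later works, such as
\cite{G} and \cite{MOY}, take a leading term of the rational family of forms constructed
by Blanc and Delorme \cite{BD} with smooth homology. Chen and Matringe \cite{CM} have
recently simplified and generalized that construction, using Ext groups along the other
orbits and polynomials which bound the denominators.

\medskip
Here both difficulties are settled by the square-integrability of the inducing data.
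For necessity we keep Gurevich's idea of excluding the bad orbits by a good ordering,
but we order the $\Delta_i$ by their real exponents. We then write down one element of
the stabilizer which, on a proper Jacquet module, has only eigenvalues of absolute value
less than $1$, and so fixes no nonzero linear form. For sufficiency we read the open
orbit integral as a formal series in a variable $T$. These series span a module
$\mathcal I$, and the integral is invariant modulo $(1-T)\mathcal I$. Their coefficients
grow at most like a fixed power, so $\mathcal I\neq(1-T)\mathcal I$, and this is all one
needs. We use no combinatorics of segments, no self-duality or multiplicity one theorem,
no homological algebra, and no rationality or continuation theorem.

\medskip
Some of the ingredients have antecedents. Central elements of stabilizers are used in
\cite{BD} and \cite{CM} to exclude orbits for twists in general position, and our
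positivity argument is of the kind familiar from the Langlands classification. The
comparison of volumes in Lemma \ref{cell} is the reason why Galois pairs are strongly
discrete (see \cite{GO}). Reduction modulo $1-T$ is an algebraic form of taking a leading
term. The two arguments that we have not seen elsewhere are the proofs of
Theorems \ref{open} and \ref{necessity}.

\medskip
Section 1 fixes notation and states the classical facts that we use. Sections 2 and 3
describe the orbits and their stabilizers. Their content is due to \cite{JLR} and
\cite{M1}, and we include complete proofs. Section 4 constructs invariant forms, and
Section 5 proves the classification.

\section{Preliminaries}

\subsection{Notations and definitions}

For $E=F$ or $K$, we write $R_E$, $v_E$ and $|\ |_E$ for the ring of integers, the
normalized valuation and the normalized absolute value of $E$. Thus $|x|_K=|x|_F^2$ for
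$x\in F$. We fix a uniformizer $\varpi$ of $F$. The action of $\sigma$ on vectors,
subspaces and matrices is denoted by a bar. We put $G_n=GL(n,K)$, $H_n=GL(n,F)$ and
$\nu=|\det|_K$. If $Q$ is the group of $E$-points of a linear algebraic group, its
modulus character is $\delta_Q(x)=|\det(\Ad(x)|\mathrm{Lie}\,Q)|_E$. It is trivial on
unipotent elements.

Representations are smooth and complex. We write $\pi^\vee$ for the smooth dual of
$\pi$, and we put $\pi^\sigma(g)=\pi(\bar g)$ and $\pi^*=(\pi^\sigma)^\vee$. Normalized
parabolic induction is denoted by $\mathrm{Ind}_P^{G_n}$, or by $\times$ for block upper
triangular $P$. For a parabolic subgroup $Q$ with unipotent radical $N$, the normalized
Jacquet module $J_Q(\pi)$ is the space of $N$-coinvariants of $\pi$, twisted by
$\delta_Q^{-1/2}$.

We use Mackey theory in the following form.

\begin{prop}\label{mackey}
Let $P$ be a parabolic subgroup of $G_n$ with $P\backslash G_n/H_n$ finite, and let
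$\rho$ be a representation of $P$ trivial on its unipotent radical. Put $S=P\cap H_n$,
and consider the linear forms $\ell$ on the space of $\rho$ such that
\begin{equation}\label{equiv}
\ell\circ\rho(s)=\delta_S(s)\,\delta_P(s)^{-1/2}\,\ell\qquad(s\in S).
\end{equation}
\begin{enumerate}
\item If $\mathrm{Ind}_P^{G_n}(\rho)$ is distinguished, then a nonzero such form exists
after $(P,\rho)$ is replaced by a suitable $G_n$-conjugate.
\item If $S\backslash H_n$ is compact and a nonzero such form exists, then
$\mathrm{Ind}_P^{G_n}(\rho)$ is distinguished.
\end{enumerate}
\end{prop}

Indeed, the restriction of $\mathrm{Ind}_P^{G_n}(\rho)$ to $H_n$ has a finite filtration
indexed by the orbits, in which a compact orbit gives a quotient (Theorem 5.2 of
\cite{BZ2}). The piece attached to $(P,\rho)$ is the unnormalized compact induction of
$\delta_P^{1/2}\rho$ from $S$ to $H_n$. Its invariant forms correspond to the solutions
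of (\ref{equiv}) by Frobenius reciprocity (Proposition 2.29 of \cite{BZ1}).

\subsection{Quasi-square-integrable representations}

An irreducible representation of $G_m$ is square-integrable if its central character is
unitary and its coefficients are square-integrable modulo the center. A representation
$\Delta$ is quasi-square-integrable if $\nu^{-e}\Delta$ is square-integrable for a real
number $e=e(\Delta)$, called its exponent. One has $e(\Delta^*)=-e(\Delta)$.

The next statement is the necessary condition in Casselman's criterion (Theorem 4.4.6 of
\cite{C}, Proposition III.1.1 of \cite{W}), applied to $\nu^{-e(\Delta)}\Delta$.

\begin{prop}\label{casselman}
Let $W=W_1\oplus\dots\oplus W_t$ be a $K$-vector space, zero summands being allowed, and
let $Q\subset GL(W)$ be the stabilizer of the subspaces $W_1\oplus\dots\oplus W_j$. Let
$a\in GL(W)$ act on $W_j$ by a scalar $z_j$, where $0<|z_1|_K<\dots<|z_t|_K$. If $\Delta$
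is a quasi-square-integrable representation of $GL(W)$, then $J_Q(\Delta)$ has finite
length, and $a$ acts on each of its irreducible subquotients by a scalar of absolute
value at most $\nu(a)^{e(\Delta)}$. The inequality is strict if at least two of the $W_j$
are nonzero.
\end{prop}

For $E=F$ or $K$, put $U_E=GL(m,R_E)$. By the Cartan decomposition, $H_m$ is the disjoint
union of the cells $U_F\varpi^\lambda U_F$, where
$\varpi^\lambda=\mathrm{diag}(\varpi^{\lambda_1},\dots,\varpi^{\lambda_m})$ and
$\lambda_1\geq\dots\geq\lambda_m$ are integers. For a Haar measure on $GL(m,E)$ one has
the classical estimate (Section I.1 of \cite{W})
\begin{equation}\label{volume}
\vol(U_E\varpi^\lambda U_E)\asymp\prod_{i<j}|\varpi|_E^{\lambda_j-\lambda_i}.
\end{equation}
Here and in the next proof, the constants implied by $\asymp$ and $\ll$ do not depend on
$\lambda$.

\begin{LM}\label{cell}
If $c$ is a coefficient of a square-integrable representation of $G_m$, the integrals of
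$|c|$ over the cells $U_F\varpi^\lambda U_F$ of $H_m$ are bounded independently of
$\lambda$.
\end{LM}

\begin{proof}
Put $C_E=U_E\varpi^\lambda U_E$. The function $c$ is bi-invariant under an open normal
subgroup $U$ of $U_K$, and $C_K$ consists of at most $[U_K:U]^2$ double classes of $U$,
all of the same volume. The translates of $C_K$ by the central powers of $\varpi$ are
disjoint, since $\nu$ is constant on $C_K$. Therefore
$$\vol(C_K)\,\sup_{C_K}|c|^2\ll\int_{C_K}|c|^2
\leq\int_{G_m/\varpi^{\mathbb Z}}|c|^2<\infty.$$
By (\ref{volume}) we have $\vol(C_K)\asymp\vol(C_F)^2$, so
$\vol(C_F)\sup_{C_F}|c|\ll1$.
\end{proof}

\section{Double classes and flags}

Let $V=K^n$. The double classes of $H_n\backslash G_n/P$, for $P$ of type
$(n_1,\dots,n_t)$, are the $H_n$-orbits of flags $0=V_0\subset\dots\subset V_t=V$ with
$\dim V_i/V_{i-1}=n_i$. We describe them as in Section 2 of \cite{M1}.

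\begin{prop}\label{flags}
For each such flag there is a decomposition $V=\bigoplus_{1\leq i,j\leq t}W_{ij}$ with
$$\overline{W_{ij}}=W_{ji}\qquad\text{and}\qquad
V_i=V_{i-1}\oplus W_{i1}\oplus\dots\oplus W_{it}.$$
The symmetric matrix $n_{ij}=\dim W_{ij}$ determines the $H_n$-orbit of the flag. In
particular there are finitely many orbits.
\end{prop}

\begin{proof}
Recall that a $\sigma$-stable subspace of $V$ has a basis in $F^n$. For $i\leq j$, choose
a complement $W_{ij}$ of $(V_{i-1}\cap\bar V_j)+(V_i\cap\bar V_{j-1})$ in
$V_i\cap\bar V_j$, taking it $\sigma$-stable if $i=j$. Then $W_{ji}=\overline{W_{ij}}$ is
such a complement for the pair $(j,i)$. By the modular law, $W_{ij}$ maps isomorphically
onto
$$\bigl(V_{i-1}+(V_i\cap\bar V_j)\bigr)\big/\bigl(V_{i-1}+(V_i\cap\bar V_{j-1})\bigr).$$
As $j$ varies, these are the successive quotients of a filtration of $V_i/V_{i-1}$, which
gives the decomposition.

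Choose ordered bases of the $W_{ij}$ such that $\sigma$ carries the basis of $W_{ij}$ to
that of $W_{ji}$, and call them adapted. If two flags have the same $n_{ij}$, the linear
map which matches their adapted bases commutes with $\sigma$. It is thus an element of
$H_n$ carrying one flag to the other.
\end{proof}

\section{Stabilizers and modulus characters}\label{stab}

Fix a flag and a decomposition as in Proposition \ref{flags}. Let $P$ be the stabilizer of
the flag in $G_n$, and let $S=P\cap H_n$. Put $W_i=W_{i1}\oplus\dots\oplus W_{it}$, so
that $M=\prod_iGL(W_i)$ is a Levi subgroup of $P$. Let $Q_i\subset GL(W_i)$ be the
stabilizer of the subspaces $W_{i1}\oplus\dots\oplus W_{ij}$, and put
$$Q=\prod_iQ_i\subset M,\qquad L=H_n\cap\prod_{i,j}GL(W_{ij})\subset S.$$

\begin{prop}\label{jacquet}
Let $\rho$ be a representation of $M$, inflated to $P$. A linear form $\ell$ satisfying
(\ref{equiv}) factors through an $L$-invariant linear form on $J_Q(\rho)$.
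\end{prop}

\begin{proof}
The algebra $\mathrm{End}(V)$ is the direct sum of the blocks
$E_{ij,kl}=\Hom(W_{kl},W_{ij})$, and $\sigma$ exchanges $E_{ij,kl}$ and $E_{ji,lk}$. The
Lie algebra of $P$ is the sum of the blocks with $i\leq k$. Hence that of $S$ is the
$F$-form, fixed by $\sigma$, of the sum of the blocks with $i\leq k$ and $j\leq l$.

The unipotent radical of $Q$ is generated by the elements $1+X$ with $X\in E_{ij,il}$ and
$j<l$. For such an $X$, the conjugate $\bar X\in E_{ji,li}$ lies in the Lie algebra of the
unipotent radical of $P$. So $1+X+\bar X$ is a unipotent element of $S$ whose image in $M$
is $1+X$. By (\ref{equiv}), $\ell$ is fixed by $\rho(1+X)$, and it therefore factors
through $J_Q(\rho)$.

It remains to see that $\delta_S\delta_P^{-1/2}=\delta_Q^{1/2}$ on $L$. For $g\in L$, put
$\alpha_{ij,kl}=|\det(\Ad(g)|E_{ij,kl})|_K$. Duality and conjugation give
$\alpha_{ij,kl}^{-1}=\alpha_{kl,ij}=\alpha_{lk,ji}$. As $|\ |_K=|\ |_F^2$ on $F$, we get
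$$\frac{\delta_P(g)}{\delta_S(g)^2}
=\prod_{i=k,\ j>l}\alpha_{ij,kl}\ \cdot\prod_{i<k,\ j>l}\alpha_{ij,kl}.$$
The first product is $\delta_Q(g)^{-1}$. The second is $1$, because
$(ij,kl)\mapsto(lk,ji)$ permutes its indices and inverts its factors.
\end{proof}

\section{Invariant forms on induced representations}

We start with the contribution of the closed orbit (Proposition 26 of \cite{F2}).

\begin{prop}\label{closed}
If $\pi_1,\dots,\pi_s$ are distinguished, so is $\pi_1\times\dots\times\pi_s$.
\end{prop}

\begin{proof}
For block upper triangular $P$, the group $S=P\cap H_n$ is parabolic in $H_n$, hence
cocompact, and $\delta_P=\delta_S^2$ on $S$. Apply part 2 of Proposition \ref{mackey} to
the tensor product of nonzero invariant forms on the $\pi_i$.
\end{proof}

The rest of this section proves the following result.

\begin{thm}\label{open}
If $\Delta$ is a quasi-square-integrable representation of $G_m$ with $e(\Delta)\geq0$,
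then $\Pi=\Delta\times\Delta^*$ is distinguished.
\end{thm}

Put $G=G_{2m}$ and $H=H_{2m}$, and let $P$ be the block upper triangular subgroup of type
$(m,m)$. The space of $\Pi$ consists of the smooth functions
$f:G\to\Delta\otimes\Delta^\vee$ such that
\begin{equation}\label{section}
f\left(\begin{pmatrix}a&*\\0&b\end{pmatrix}g\right)
=\nu(ab^{-1})^{m/2}\bigl(\Delta(a)\otimes\Delta^\vee(\bar b)\bigr)f(g).
\end{equation}
Let $\beta:\Delta\otimes\Delta^\vee\to\C$ be the natural pairing.

Taking the span of the last $m$ rows identifies $P\backslash G$ with the compact
Grassmannian $\mathcal G$ of $m$-planes in $K^{2m}$. For an $m\times2m$ matrix $B$ of rank
$m$, let $[B]\in\mathcal G$ be its row space, let $v(B)$ be the least value of $v_K$ on
its $m\times m$ minors, and put
$$\tilde B=\begin{pmatrix}\bar B\\B\end{pmatrix},\qquad
\Omega=\{[B]:\det\tilde B\neq0\}.$$
If $[B]$ and $[B']$ are in $\Omega$, then $\tilde B^{-1}\tilde B'$ is fixed by $\sigma$.
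So the open set $\Omega$ is a single $H$-orbit, with stabilizers isomorphic to $G_m$.
Since $H$ and $G_m$ are unimodular, $\Omega$ has an $H$-invariant measure $\mu$. We define
two locally constant functions on $\Omega$ by
$$\phi_f([B])=\beta(f(\tilde B)),\qquad \kappa([B])=v_K(\det\tilde B)-2v(B).$$
Both expressions are unchanged when $B$ is replaced by $bB$ with $b\in G_m$, the first
because of (\ref{section}). We have $\phi_{\Pi(h)f}(\omega)=\phi_f(\omega h)$ for $h\in H$,
and Laplace expansion shows that $\kappa\geq0$.

\begin{LM}\label{growth}
For each $f$ in $\Pi$ there is a constant $A_f$ such that
$\int_{\kappa=k}|\phi_f|\,d\mu\leq A_f\,(k+1)^m$ for all $k\geq0$.
\end{LM}

\begin{proof}
Permutation matrices lie in $H$ and preserve $\kappa$. By Cramer's rule, applied to a
minor of least valuation, the translates under them of the chart
$\{[1_m,Z]:Z\in M_m(R_K)\}$ cover $\mathcal G$. It is therefore enough to bound, for every
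$f$, the part of the integral over this chart.

Write $R_K=R_F\oplus R_F\xi$ and $Z=X+\xi Y$, with $X,Y\in M_m(R_F)$. The point $[1_m,Z]$
lies in $\Omega$ exactly when $\det Y\neq0$, and it is then the image of $[1_m,\xi1_m]$
under $\left(\begin{smallmatrix}1_m&X\\0&Y\end{smallmatrix}\right)$. The matrices of this
shape in $H$ form a group, which acts simply transitively on an open subset of $\Omega$.
So $\mu$ is given there by a right Haar measure of that group:
$$d\mu=|\det Y|_F^{-m}\,dX\,d^\times Y=\nu(Y)^{-m/2}\,dX\,d^\times Y,$$
where $d^\times Y$ is a Haar measure on $H_m$. Now apply (\ref{section}) to the identity
$$\begin{pmatrix}1_m&\bar Z\\1_m&Z\end{pmatrix}
=\begin{pmatrix}(\bar\xi-\xi)Y&1_m\\0&1_m\end{pmatrix}
\begin{pmatrix}0&1_m\\1_m&Z\end{pmatrix}.$$
The last matrix stays in a compact subset of $G$, on which $f$ takes finitely many values,
each a finite sum of pure tensors. The factor $\nu(Y)^{m/2}$ from (\ref{section}) cancels
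the one in $d\mu$, and $\nu(Y)^{e(\Delta)}\leq1$ because $Y$ is integral. Hence, on the
chart,
$$|\phi_f|\,d\mu\leq\sum_c|c(Y)|\,dX\,d^\times Y$$
for a finite family of coefficients $c$ of the square-integrable representation
$\nu^{-e(\Delta)}\Delta$.

On the chart we also have $\kappa=v_K(\det((\bar\xi-\xi)Y))\geq v_F(\det Y)$. So the
condition $\kappa=k$ confines $Y$ to the cells $U_F\varpi^\lambda U_F$ with
$0\leq\lambda_i\leq k$ for all $i$. There are at most $(k+1)^m$ of them, $X$ stays in a
compact set, and Lemma \ref{cell} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{open}]
To $f$ in $\Pi$ we attach the formal series
$$I(f)=\sum_{k\geq0}T^k\int_{\kappa=k}\phi_f\,d\mu.$$
Let $\mathcal I$ be the $\C[T,T^{-1}]$-submodule of $\C((T))$ spanned by all the $I(f)$.
Since $T$ acts trivially on $\mathcal I/(1-T)\mathcal I$, the map $I$ induces a surjective
linear map
$$\Lambda:\Pi\longrightarrow\mathcal I/(1-T)\mathcal I.$$
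It suffices to prove that $\Lambda$ is $H$-invariant and that its target is nonzero, as we
may then compose it with any nonzero linear form on the target.

Let $h\in H$. For $\omega=[B]$ in $\Omega$ we have
$$\kappa(\omega h^{-1})-\kappa(\omega)=2v(B)-2v(Bh^{-1})-v_K(\det h),$$
and the right side is a locally constant function on the whole of $\mathcal G$. Cutting
$f$ along its finitely many level sets, we may assume that it takes a single value $j$ on
the support of $f$. The invariance of $\mu$ then gives $I(\Pi(h)f)=T^jI(f)$, so
$\Lambda(\Pi(h)f)=\Lambda(f)$.

Next, choose $\omega_0\in\Omega$ and $f$ with $\phi_f(\omega_0)=1$. Multiply $f$ by the
characteristic function of a compact open neighbourhood of $\omega_0$ in $\Omega$ on which
$\phi_f$ and $\kappa$ are constant. Then $I(f)$ becomes a nonzero monomial, so
$1\in\mathcal I$. If we had $\mathcal I=(1-T)\mathcal I$, then $\mathcal I$ would contain
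$$(1-T)^{-m-2}=\sum_{k\geq0}\binom{k+m+1}{m+1}T^k.$$
This is impossible: by Lemma \ref{growth}, the coefficient of $T^k$ in any given element
of $\mathcal I$ is $O(k^m)$.
\end{proof}

\section{Distinguished generic representations and Asai $L$-functions}

By Theorem 9.7 of \cite{Z}, the irreducible generic representations of $G_n$ are the
irreducible products of quasi-square-integrable representations. An irreducible product
does not depend, up to isomorphism, on the order of its factors (Theorem 1.9 of \cite{Z}).

\begin{thm}\label{main}
Let $\Delta_1,\dots,\Delta_t$ be quasi-square-integrable representations whose product
$\pi=\Delta_1\times\dots\times\Delta_t$ is an irreducible generic representation of
$GL(n,K)$. Then $\pi$ is distinguished if and only if the factors can be numbered so
that, for some integer $r$ with $0\leq r\leq t/2$, one has
$\Delta_{2i}^\sigma\simeq\Delta_{2i-1}^\vee$ for $1\leq i\leq r$, and
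$\Delta_{2r+1},\dots,\Delta_t$ are distinguished.
\end{thm}

Suppose that the factors can be numbered in this way. Exchanging the two members of a pair
if necessary, we may assume that $e(\Delta_{2i-1})\geq0$ for $i\leq r$. Each product
$\Delta_{2i-1}\times\Delta_{2i}$ with $i\leq r$ is then distinguished by
Theorem \ref{open}, and $\pi$ is distinguished by Proposition \ref{closed}.

\begin{rem}
The main result of \cite{M3} is that Theorem \ref{main} implies the equality
$L_F^K(\pi,s)=L_F^K(\varphi,s)$ between the Rankin--Selberg Asai $L$-function of a generic
representation $\pi$ and the Asai $L$-function of its Langlands parameter $\varphi$. This
is how the equality is obtained in \cite{M1}. We have nothing to change in that deduction,
and we make no use of it.
\end{rem}

For the converse, we arrange the factors by decreasing exponents and apply the following
theorem, listing the two-element orbits of $w$ first. It does not require irreducibility.
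In this generality it is due to Gurevich (Proposition 3.4 of \cite{G}).

\begin{thm}\label{necessity}
Let $\Delta_i$ be quasi-square-integrable representations of $G_{n_i}$, with exponents
$e_1\geq\dots\geq e_t$. If $\Delta_1\times\dots\times\Delta_t$ is distinguished, there is
a permutation $w$ of $\{1,\dots,t\}$ with $w^2=1$ such that $\Delta_i$ is distinguished
when $w(i)=i$, and $\Delta_{w(i)}^\sigma\simeq\Delta_i^\vee$ when $w(i)\neq i$.
\end{thm}

\begin{proof}
By Propositions \ref{mackey}, \ref{flags} and \ref{jacquet}, there is a flag for which, in
the notation of Section \ref{stab}, the space
$$J=J_{Q_1}(\Delta_1)\otimes\dots\otimes J_{Q_t}(\Delta_t)$$
has a nonzero $L$-invariant linear form $\ell$. Here $\Delta_i$ is viewed as a
representation of $GL(W_i)$ through a basis of $W_i$, whose choice does not affect its
isomorphism class.

Choose integers $x_1>\dots>x_t$ such that $(e_i+e_j)(x_i+x_j)\geq0$ for all $i$ and $j$.
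For instance, $x_i=\lfloor Ne_i\rfloor-i$ will do for $N$ large. Let
$a=(a_1,\dots,a_t)\in M$ act on $W_{ij}$ by the scalar $\varpi^{x_i+x_j}$. This scalar lies
in $F$ and is symmetric in $i$ and $j$, so $a$ belongs to $L$.

Composition series of the $J_{Q_i}(\Delta_i)$ give a finite filtration of $J$. On each
successive quotient, $a$ acts by a product $\chi_1\cdots\chi_t$, where $\chi_i$ is the
scalar by which $a_i$ acts on an irreducible subquotient of $J_{Q_i}(\Delta_i)$. As $a$
fixes $\ell$, this product equals $1$ at the first step on which $\ell$ is nonzero.
Proposition \ref{casselman} applies to each $a_i$, because the $x_j$ decrease strictly.
With the symmetry $n_{ij}=n_{ji}$, it gives
$$1=\prod_i|\chi_i|\ \leq\ \prod_i\nu(a_i)^{e_i}
=|\varpi|_K^{\sum_{i,j}n_{ij}e_i(x_i+x_j)}
=|\varpi|_K^{\frac12\sum_{i,j}n_{ij}(e_i+e_j)(x_i+x_j)}\ \leq\ 1.$$
So none of the inequalities $|\chi_i|\leq\nu(a_i)^{e_i}$ is strict. By
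Proposition \ref{casselman} again, for each $i$ there is exactly one index $j=w(i)$ with
$W_{ij}\neq0$. The symmetry of $(n_{ij})$ shows that $w^2=1$.

Thus $Q=M$ and $J=\Delta_1\otimes\dots\otimes\Delta_t$. In adapted bases, $L$ is the group
of all $(g_1,\dots,g_t)\in\prod_iG_{n_i}$ with $g_{w(i)}=\bar g_i$ for every $i$. Take a
pure tensor on which $\ell$ is nonzero, and let only its components of indices $i$ and
$w(i)$ vary. If $w(i)=i$, we obtain a nonzero $H_{n_i}$-invariant form on $\Delta_i$. If
$w(i)\neq i$, we obtain a nonzero $G_{n_i}$-invariant pairing between the irreducible
representations $\Delta_i$ and $\Delta_{w(i)}^\sigma$, so that
$\Delta_{w(i)}^\sigma\simeq\Delta_i^\vee$.
\end{proof}

\begin{thebibliography}{MOY}

\bibitem[BZ1]{BZ1} I.~N. Bernstein and A.~V. Zelevinsky, \emph{Representations of the
group $GL(n,F)$, where $F$ is a non-archimedean local field}, Russian Math. Surveys 31
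(1976).

\bibitem[BZ2]{BZ2} I.~N. Bernstein and A.~V. Zelevinsky, \emph{Induced representations of
reductive $p$-adic groups I}, Ann. Sci. \'Ecole Norm. Sup. 10 (1977).

\bibitem[BD]{BD} P. Blanc and P. Delorme, \emph{Vecteurs distributions $H$-invariants de
repr\'esentations induites, pour un espace sym\'etrique r\'eductif $p$-adique $G/H$},
Ann. Inst. Fourier 58 (2008).

\bibitem[C]{C} W. Casselman, \emph{Introduction to the theory of admissible
representations of $p$-adic reductive groups}, notes, 1995.

\bibitem[CM]{CM} F. Chen and N. Matringe, \emph{The algebraic theory of non-archimedean
intertwining periods}, arXiv:2610.17783.

\bibitem[F1]{F1} Y. Flicker, \emph{On distinguished representations}, J. Reine Angew.
Math. 418 (1991).

\bibitem[F2]{F2} Y. Flicker, \emph{Distinguished representations and a Fourier summation
formula}, Bull. Soc. Math. France 120 (1992).

\bibitem[FH]{FH} Y. Flicker and J. Hakim, \emph{Quaternionic distinguished
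representations}, Amer. J. Math. 116 (1994).

\bibitem[G]{G} M. Gurevich, \emph{On a local conjecture of Jacquet, ladder representations
and standard modules}, Math. Z. 281 (2015); arXiv:1411.2420.

\bibitem[GO]{GO} M. Gurevich and O. Offen, \emph{A criterion for integrability of matrix
coefficients with respect to a symmetric space}, J. Funct. Anal. 270 (2016);
arXiv:1509.03041.

\bibitem[JLR]{JLR} H. Jacquet, E. Lapid and J. Rogawski, \emph{Periods of automorphic
forms}, J. Amer. Math. Soc. 12 (1999).

\bibitem[M1]{M1} N. Matringe, \emph{Distinction and Asai $L$-functions for generic
representations of general linear groups over $p$-adic fields}, arXiv, February 2009.

\bibitem[M2]{M2} N. Matringe, \emph{Distinction of some induced representations}, Math.
Res. Lett. 17 (2010); arXiv:0811.3733.

\bibitem[M3]{M3} N. Matringe, \emph{Conjectures about distinction and local Asai
$L$-functions}, Int. Math. Res. Not. (2009).

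\bibitem[MOY]{MOY} N. Matringe, O. Offen and C. Yang, \emph{On local intertwining
periods}, arXiv:2303.03663.

\bibitem[S]{S} M. Suzuki, \emph{Classification of standard modules with linear periods},
arXiv:2006.15835.

\bibitem[W]{W} J.-L. Waldspurger, \emph{La formule de Plancherel pour les groupes
$p$-adiques (d'apr\`es Harish-Chandra)}, J. Inst. Math. Jussieu 2 (2003).

\bibitem[Z]{Z} A.~V. Zelevinsky, \emph{Induced representations of reductive $p$-adic
groups II}, Ann. Sci. \'Ecole Norm. Sup. 13 (1980).

\end{thebibliography}

\end{document}
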